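# Constant $\sigma_k$-curvature metrics and surgery beyond the cylindrical threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a surgery theorem for all convex, scale invariant conditions on the Ricci tensor that imply positive scalar curvature. It applies in codimensions where the cylindrical necks of Gromov–Lawson and Hoelzel violate the condition. As a consequence, the existence of an admissible metric of constant positive $\sigma_k$-curvature is preserved by $p$-dimensional surgery whenever $n-2k\ge\sqrt n+8n^{1/4}p^{3/4}$. The leading term, previously available only for surgery on circles, is independent of $p$. For $k$ large and $n\gg k$, codimension $3k$ suffices.

**AMS subject classification:** 53C21, 53C18, 57R65

## 1. Introduction and statement of the results

The $\sigma_k$-Yamabe problem is a fully nonlinear version of the Yamabe problem, and we begin with its formulation. A Riemannian manifold $(M,g)$ of dimension $n\ge3$ has Schouten tensor
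$$A_g=\tfrac1{n-2}\Big(Ric_g-\tfrac{R_g}{2(n-1)}\,g\Big).$$
Its $\sigma_k$-curvature is the $k$-th elementary symmetric function of the eigenvalues of $g^{-1}A_g$. The metric is *$k$-admissible* when these eigenvalues lie in the Gårding cone
$$\Gamma_k=\{x\in\mathbb R^n:\ \sigma_1(x)>0,\dots,\sigma_k(x)>0\}.$$
Given such a metric on a closed manifold, one seeks a conformal admissible metric of constant $\sigma_k$-curvature. This is possible for $k=2$ [8, 23], in the locally conformally flat case [14, 18] and for $2k>n$ [15]. Recently Chen, Gao and Wu [9] solved the problem for $n$ below an explicit bound depending on $k$. Li and Nguyen [19] solved it when $n\ge6$ and the Weyl tensor has no zeros, which is a generic condition. To know which manifolds carry solutions, one must therefore know which manifolds carry admissible metrics.

For $k=1$, the main tool for this question is the surgery theorem of Gromov–Lawson [11] and Schoen–Yau [22]. Recall that a *surgery of dimension $p$* removes an embedded $S^p\times D^{m+1}$ from $M$ and glues in $D^{p+1}\times S^m$. Here and throughout,
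$$m=n-p-1,$$
and $m+1$ is the *codimension*. Connected sums are surgeries of dimension $0$.

For $2k<n$, Guan, Lin and Wang [12] showed that connected sums preserve admissibility. Catino and Mazzieri [7] glued compact solutions of the equation, and Mazzieri and Segatti [21] glued complete solutions with Delaunay type ends. The restriction on $k$ is necessary, since admissibility forces positive Ricci curvature when $2k\ge n$ [13].

For $p\ge1$, the results known to us rest on a theorem of Hoelzel [17]: a convex curvature condition survives surgery if the cylinder $\mathbb R^{p+1}\times S^m$ satisfies it. Botvinnik and Labbi [5] deduced that codimension five suffices for $k=2$. They also showed that all finitely presented fundamental groups occur when
$$n+1-2k>\sqrt{n-1/(n-1)}.$$
As $p$ grows, admissibility of the cylinder becomes much more restrictive. We show that it is not needed.

A *Ricci condition* is a nonempty open convex cone $\mathcal C\subset\{w\in\mathbb R^n:\sum w_i>0\}$ which is invariant under permutations. A metric *satisfies* $\mathcal C$ if the eigenvalues of $g^{-1}Ric_g$ lie in $\mathcal C$ everywhere. Admissibility is a Ricci condition. We write $x^{[j]}$ for the entry $x$ repeated $j$ times.

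**Theorem 1.** *Let $p\ge2$, $m=n-p-1\ge2$ and*
$$\alpha=\sqrt{\frac{n-2}{p-1}}-1 .$$
*Let $\mathcal C$ be a Ricci condition such that*
$$\big(-1,\,-1,\ \alpha^{[p-1]},\ \lambda^{[m]}\big)\in\mathcal C\qquad\text{for some }\lambda\ge\alpha. \tag{1.1}$$
*If a closed $n$-manifold carries a metric satisfying $\mathcal C$, then so does every manifold obtained from it by surgeries of dimension at most $p$.*

The cylinder is the limit $\lambda\to\infty$ of (1.1). For finite $\lambda$, only two eigenvalues are nonpositive, however large $p$ is. Proposition 5.2 shows that (1.1) is also necessary for the kind of handle we use.

**Theorem 2.** *Let $2\le k<n/2$, $p\ge2$, $m=n-p-1\ge2$ and $\nu=\frac{p-1}{n-2}$. Assume one of the following.*

*(a) $\ n-2k\ \ge\ \sqrt n+8\,n^{1/4}p^{3/4}$.*

*(b) $\ \sqrt{n-k}\ \ge\ \sqrt2+\sqrt{n/2}\,\big(1-\nu+\sqrt{\nu^2+\nu^{3/2}}\big)$.*

*(c) $\ n$ is sufficiently large in terms of $m$, and either $k\le(\frac74-\sqrt2)\,m-\sqrt{2m}$ or $(k,m)=(3,9)$.*

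*Then every manifold obtained from a closed $k$-admissible $n$-manifold by surgeries of dimension at most $p$ carries a $k$-admissible metric with $\sigma_k=2^{-k}\binom nk$. In particular, $B\times S^m$ carries such a metric for every closed manifold $B$ of dimension $p+1$.*

The table compares the two ranges to leading order. Apart from its last entry, the middle column comes from the classical asymptotics of zeros of Jacobi polynomials, and it is not used in the proofs. The number $x_{p+1}\sim2\sqrt p$ is the largest zero of the Hermite polynomial $He_{p+1}$.

| Regime | Cylinder | Theorem 2 |
|---|---|---|
| $p$ fixed, $n\to\infty$ | $n-2k\gtrsim x_{p+1}\sqrt n$ | $n-2k\gtrsim\sqrt n$ |
| $p\approx n/2$ | $k\lesssim0.067\,n$ | $k\lesssim0.184\,n$ |
| $n\gg k\gg1$ | codimension $\gtrsim11.66\,k$ | codimension $\gtrsim2.98\,k$ |
| $k=3$, $n$ large | codimension $\ge12$ | codimension $\ge10$ |

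Thus the range in which Botvinnik and Labbi realize every fundamental group is, to leading order, a range in which every fixed closed manifold occurs as a factor.

Theorem 1 also applies to pinching conditions. Let $E$ be the trace-free Ricci tensor.

**Corollary 3.** *For $5\le m\le n-3$, the existence of a metric with $|E|<\frac3{m-4}R$ on a closed $n$-manifold is preserved by surgeries of codimension at least $m+1$.*

For example, when $m/\sqrt n\to\infty$, the manifolds $T^{n-m}\times S^m$ carry metrics of positive scalar curvature with $\sup|E|/|Ric|\to0$. For the product metric this ratio is $\sqrt{1-m/n}$.

We do not reach codimension $2k+1$, the value suggested by connected sums and by the cases $k=1,2$. We also obtain nothing new for $k\le2$ or for $n-2k<\sqrt n$.

Let us describe the proof. We first operate along a submanifold $S^1\times Z$ instead of a sphere. The model neck (Section 3) is of Kasner type. As one approaches the submanifold, the normal sphere shrinks linearly, the circle shrinks slightly faster, and $Z$ expands. The expansion gives $Z$ positive Ricci curvature. An explicit Schwarzschild type metric then closes off the circle with essentially the same Ricci eigenvalues.

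Metrics of this form are known as hyperscaling violating black branes [1]. Filling a long circle with a black hole is also the idea of Anderson's Dehn filling [2].

In Section 4 we join the model to an arbitrary metric satisfying $\mathcal C$. In Section 5 we write any surgery as a $0$-surgery followed by this operation along $S^1\times S^{p-1}$, in the spirit of Asimov's round handles [3]. Section 6 verifies (1.1) for the Gårding cones, and Section 7 passes to constant curvature.

## 2. Notations and preliminaries

Fix a Ricci condition $\mathcal C$ and set $l=p-1$. The definition of $\alpha$ is equivalent to
$$l\alpha(2+\alpha)=m. \tag{2.1}$$
The symmetric matrices with eigenvalues in $\mathcal C$ form an open convex cone [10], also denoted by $\mathcal C$.

Two operations preserve $\mathcal C$, by convexity and symmetry. The first is *averaging*: some entries of a vector are replaced by their mean. In particular $\mathbf 1=(1,\dots,1)\in\mathcal C$. The second is *shifting*: $w$ is replaced by $w+s\mathbf 1$ with $s\ge0$.

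We use the following case of [17, Theorem A].

**Theorem 2.1 (Hoelzel).** *If $m\ge2$ and $(0^{[n-m]},1^{[m]})\in\mathcal C$, then the existence of a metric satisfying $\mathcal C$ is preserved by surgeries of codimension at least $m+1$.*

**Lemma 2.2.** *Assume (1.1). Then (1.1) also holds for every $p'$ with $2\le p'\le p$, and $(0,0,1^{[n-2]})\in\mathcal C$. If $l\alpha\le2$, then $(0^{[p+1]},1^{[m]})\in\mathcal C$.*

*Proof.* Average $p-p'$ of the entries $\alpha$ with the entries $\lambda$, obtaining a value $\lambda'\ge\alpha$. Shift by $s\in[0,1)$ and divide by $1-s$. The first two entries are again $-1$, and $(\alpha+s)/(1-s)$ takes every value in $[\alpha,\infty)$. This proves the first claim.

For the second claim, shift by $1$ and average the last $n-2$ entries. For the third, average the first $p+1$ entries and shift their nonpositive mean to zero. ∎

Finally, consider a metric $dr^2+G_r$ and let $S=\frac12G_r^{-1}\partial_rG_r$. The radial, mixed and tangential parts of its Ricci endomorphism are
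$$-\operatorname{tr}S'-\operatorname{tr}S^2,\qquad \operatorname{div}S-d\operatorname{tr}S,\qquad Ric_{G_r}-S'-(\operatorname{tr}S)S. \tag{2.2}$$

## 3. Kasner and Schwarzschild type metrics on $\mathbb R^+\times S^1\times Z\times S^m$

Let $(Z,h_Z)$ be a closed manifold of dimension $l$, and let $\theta\in\mathbb R/2\pi\mathbb Z$. We abbreviate
$$\langle w_0,w_1,w_2,w_3\rangle=(w_0,\,w_1,\,w_2^{[l]},\,w_3^{[m]}).$$
For real $a,b$ and $\beta>0$, set $q=m-1+b-la$ and
$$w(a,b,\beta)=\big\langle\, b(1-b)-la(1+a),\ \ -bq,\ \ aq,\ \ (m-1)\beta^{-2}-q\,\big\rangle. \tag{3.1}$$

**Proposition 3.1 (Model metrics).** *Assume $q>0$. Let $r_*\ge0$ and $V=1-(r_*/r)^q$, and let $F=F_0r^b$ and $L=L_0r^{-a}$ with $F_0,L_0>0$. On $\{r>r_*\}$ consider*
$$g=V^{-1}dr^2+VF^2d\theta^2+L^2h_Z+\beta^2r^2g_{S^m}. \tag{3.2}$$
*If $w(a,b,\beta)=\langle w_0,w_1,w_2,w_3\rangle$, then*
$$r^2Ric_g=\operatorname{diag}\big\langle Vw_0+(1-V)w_1,\ w_1,\ w_2,\ w_3\big\rangle+r^2L^{-2}Ric_{h_Z}.$$
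*If $r_*>0$ and $qF(r_*)=2r_*$, then $g$ extends smoothly to $\mathbb R^2\times Z\times S^m$, the circle collapsing at $r=r_*$.*

*Proof.* Let a dot denote $\sqrt V\partial_r$. Denote the three warping functions by $h_i$, and the corresponding factors by $g_i$, of dimension $d_i$. By (2.2), the radial Ricci eigenvalue is $-\sum d_i\ddot h_i/h_i$. On the $i$-th factor, the Ricci endomorphism is $h_i^{-2}Ric_{g_i}-\Delta\log h_i$.

For radial functions, $\Delta\psi=r^{-q-1}(r^{q+1}V\psi')'$. Hence $\Delta\log r=qr^{-2}$ and $\Delta\log V=0$, which gives the tangential entries. Next,
$$\frac{\ddot h}{h}=c(c-1)\frac V{r^2}+\frac{cV'}{2r}\quad\text{for }h=r^c,$$
$$\frac{\ddot h}{h}=b(b-1)\frac V{r^2}+\frac{3bV'}{2r}+\frac{V''}2\quad\text{for }h=\sqrt V\,r^b .$$
Since $rV''=-(q+1)V'$ and $rV'=q(1-V)$, the radial eigenvalue is
$$r^{-2}Vw_0-bV'/r=r^{-2}\big(Vw_0+(1-V)w_1\big).$$

For the last claim, put $\rho^2=4(r-r_*)/V'(r_*)$. The first two terms of (3.2) become $\phi_1d\rho^2+\phi_2\rho^2d\theta^2$, where $\phi_1,\phi_2$ are smooth functions of $\rho^2$. We have $\phi_1(0)=1$ and $\phi_2(0)=(qF(r_*)/2r_*)^2=1$. The remaining coefficients are smooth and positive functions of $\rho^2$. ∎

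We call (3.2) a *Kasner type* metric when $r_*=0$. These metrics can be parametrized by their Ricci eigenvalues, and in this parametrization the useful ones form a convex set. For $w=\langle w_0,w_1,w_2,w_3\rangle$ put
$$U=w_1+lw_2,\qquad N=w_1^2+lw_2^2,\qquad D=-U-(m-1)w_0,$$
and define
$$\Omega=\{w\in\mathcal C:\ U>0,\ D>0,\ w_2>0,\ w_3>0\}.$$
The set $\Omega$ is convex, and $w_0<0$ on it.

**Lemma 3.2.** *For $w\in\Omega$, let $\vartheta=D/(N-Uw_0)>0$ and set*
$$a=\vartheta w_2,\qquad b=-\vartheta w_1,\qquad \beta^{-2}=\frac{q(1+\vartheta w_3)}{m-1}.$$
*Then $a>0$, $q>0$ and $w(a,b,\beta)=\vartheta q\,w$. If $w$ is itself of the form $w(a',b',\beta')$ with $q'>0$, then $(a,b,\beta)=(a',b',\beta')$.*

*Proof.* We have $q=m-1-\vartheta U$, and therefore $q(N-Uw_0)=(m-1)N+U^2>0$. The last three entries of (3.1) are $\vartheta q$ times those of $w$, by definition. The first entry is $-\vartheta U-\vartheta^2N$. It equals $\vartheta qw_0$ exactly when $D=\vartheta(N-Uw_0)$. If $w=w(a',b',\beta')$, the same computation shows that $1/q'$ solves this equation, so $\vartheta=1/q'$. ∎

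We now single out the two ends of the neck. From here to the end of Section 4 we assume (1.1) and $l\alpha>2$.

**Lemma 3.3.** *(i) There are $\xi\in\mathbb R$ and $w^*\in\mathcal C$ such that, for small $\varepsilon>0$,*
$$w^\varepsilon:=w(\varepsilon,-\varepsilon,1-\xi\varepsilon)=\varepsilon w^*+O(\varepsilon^2)\qquad\text{and}\qquad w^\varepsilon\in\Omega .$$

*(ii) There is $\hat w\in\Omega$ whose parameters satisfy $b>1$, and such that $\langle V\hat w_0+(1-V)\hat w_1,\hat w_1,\hat w_2,\hat w_3\rangle\in\mathcal C$ for all $V\in[0,1]$.*

*Proof.* The vector $\langle-1,-1,\alpha,\lambda\rangle$ has $U=l\alpha-1>0$. By (2.1), it also has
$$D=m-l\alpha=l\alpha(1+\alpha)=N-Uw_0 .$$
So it lies in $\Omega$ and has $\vartheta=b=1$.

For (ii), take $\hat w=\langle-1-t,-1,\alpha,\lambda\rangle$ with $t>0$ small. This increases $D$ by $(m-1)t$, and $N-Uw_0$ by the smaller amount $(l\alpha-1)t$. Hence $b=\vartheta>1$. The other assertions hold because $\mathcal C$ is open.

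For (i), average the $p$ middle entries of $\langle-1,-1,\alpha,\lambda\rangle$. This does not change $U$ or $D$. Then shift until $D=0$ and rescale. We obtain
$$w^*=\langle-p,\ m-1,\ m-1,\ \Lambda\rangle\in\mathcal C,\qquad\Lambda>0 .$$
Choose $\xi$ with $2(m-1)\xi+p=\Lambda$. The expansion of $w^\varepsilon$ follows from (3.1), where now $q=m-1-p\varepsilon$. Moreover $D(w^\varepsilon)=p(n-2)\varepsilon^2>0$, so $w^\varepsilon\in\Omega$. ∎

## 4. Approximate Kasner necks

Let $(M,g)$ be closed and satisfy $\mathcal C$. Let $P\subset M$ be a closed $p$-dimensional submanifold with trivialized normal bundle, and let $h_0$ be its induced metric. We make the trivialization orthonormal. The normal exponential map then identifies a neighborhood of $P$ with a neighborhood of $P\times\{0\}$ in $P\times\mathbb R^{m+1}$. We write $r=|x|$ for $x\in\mathbb R^{m+1}$.

Fix a smooth function $\eta:\mathbb R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Given $\delta,r_1\in(0,1)$, set
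$$\tau(r)=\eta\big(1+\delta\log(r_1/r)\big),\qquad r_2=r_1e^{-1/\delta}. \tag{4.1}$$
Thus $\tau=0$ for $r\ge r_1$, $\tau=1$ for $r\le r_2$, and $r|\tau'|+r^2|\tau''|=O(\delta)$.

**Proposition 4.1.** *Let $h$ be any metric on $P$. For small $\varepsilon>0$, there is a metric on $M\setminus P$ which satisfies $\mathcal C$, agrees with $g$ outside a tubular neighborhood of $P$, and near $P$ equals*
$$dr^2+r^{-2\varepsilon}h+(1-\xi\varepsilon)^2r^2g_{S^m}. \tag{4.2}$$

*Proof.* First take $h=h_0$. Denote (4.2) by $g_\varepsilon$, so that $g_0=h_0+|dx|^2$. For a symmetric tensor $T$, define the pointwise norm
$$\|T\|=|T|+r|\nabla T|+r^2|\nabla^2T|,$$
computed with $g_0$. For a metric $g'$ with $\Theta=g_0^{-1}g'$, put
$$\mathcal R(g')=r^2\,\Theta^{-1/2}(g_0^{-1}Ric_{g'})\,\Theta^{-1/2}.$$
This endomorphism is $g_0$-symmetric and has the same eigenvalues as $r^2g'^{-1}Ric_{g'}$.

When $\|T\|\le\frac12$, $\mathcal R(g_0+T)$ is a smooth function of $(T,r\nabla T,r^2\nabla^2T)$ with uniformly bounded derivatives. Therefore, for $\|T_i\|\le\frac14$,
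$$\mathcal R(g_0+T_1+T_2)-\mathcal R(g_0+T_1)-\mathcal R(g_0+T_2)+\mathcal R(g_0)=O(\|T_1\|\,\|T_2\|). \tag{4.3}$$

We take $T_1=g-g_0$ and $T_2=g_\varepsilon-g_0$. The tensor $T_1$ is smooth and vanishes along $P$, so $\|T_1\|=O(r)$. For $\varepsilon^2\le r\le\frac12$ we have $\|T_2\|=O(\varepsilon|\log r|)$. By (2.2),
$$\mathcal R(g_\varepsilon)=\operatorname{diag}w^\varepsilon+r^{2+2\varepsilon}Ric_{h_0},\qquad \mathcal R(g_0)=r^2Ric_{h_0}. \tag{4.4}$$
For a small $r_0$ to be chosen, define
$$\tilde g=g_0+\eta(r/\varepsilon^2)\,T_1+\big(1-\eta(r/r_0)\big)\,T_2 .$$

On $\{2\varepsilon^2\le r\le r_0\}$, formulas (4.3) and (4.4) give
$$\mathcal R(\tilde g)=\mathcal R(g)+\varepsilon\big(\operatorname{diag}w^*+O(\varepsilon)+O(r|\log r|)\big),$$
with constants independent of $r_0$ and $\varepsilon$. Fix $r_0$ so small that the bracket lies in $\mathcal C$ for all small $\varepsilon$. Then $\mathcal R(\tilde g)$ is a sum of two elements of $\mathcal C$, so it lies in $\mathcal C$.

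On $\{r\ge r_0\}$, the metric $\tilde g$ converges to $g$ in $C^2$ as $\varepsilon\to0$. On $\{\varepsilon^2\le r\le2\varepsilon^2\}$ we have $\|\tilde g-g_\varepsilon\|=O(\varepsilon^2)$, and $\tilde g=g_\varepsilon$ for $r\le\varepsilon^2$. Hence
$$\mathcal R(\tilde g)=\varepsilon\big(\operatorname{diag}w^*+O(\varepsilon)\big)\quad\text{on }\{r\le2\varepsilon^2\}.$$
So $\tilde g$ satisfies $\mathcal C$ once $\varepsilon$ is small.

For general $h$, fix such an $\varepsilon$ and take $r_1<\varepsilon^2$. In the region $r\le r_1$, replace $h_0$ by $(1-\tau)h_0+\tau h$. By (2.2), the new metric has
$$r^2Ric=\operatorname{diag}w^\varepsilon+O(\delta)+O(r)$$
there. This lies in $\mathcal C$ when $\delta$ and $r_1$ are small. ∎

We can now close the neck.

**Proposition 4.2.** *Let $Z$ be a closed manifold of dimension $p-1$, and let $S^1\times Z\times D^{m+1}$ be embedded in $M$. The manifold obtained by replacing it with $D^2\times Z\times S^m$ carries a metric satisfying $\mathcal C$.*

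*Proof.* Apply Proposition 4.1 to $P=S^1\times Z$ with $h=d\theta^2+h_Z$, and fix $\varepsilon$. By Lemma 3.3, the segment from $w^\varepsilon$ to $\hat w$ lies in $\Omega$. Lemma 3.2 turns it into a smooth path of parameters
$$(a(t),b(t),\beta(t)),\qquad t\in[0,1].$$
This path starts at $(\varepsilon,-\varepsilon,1-\xi\varepsilon)$, has $a>0$ throughout, and ends with $b>1$. The corresponding vectors (3.1) form a compact subset of $\mathcal C$.

Take $\tau$ as in (4.1), with new parameters $\delta$ and $r_1$ such that the metric is (4.2) on $\{r\le2r_1\}$. Define $F$ and $L$ by
$$rF'=b(\tau)F,\qquad rL'=-a(\tau)L,\qquad F=L=r^{-\varepsilon}\ \text{ for }r\ge r_1 .$$
Since $a>0$, we have $L\ge1$. On $\{r\le r_1\}$ we use the metric
$$dr^2+F^2d\theta^2+L^2h_Z+\beta(\tau)^2r^2g_{S^m}.$$
By (2.2), it satisfies
$$r^2Ric=\operatorname{diag}w\big(a(\tau),b(\tau),\beta(\tau)\big)+O(\delta)+O(r_1^2).$$
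Fix $\delta$ so that this lies in $\mathcal C$ for all small $r_1$.

For $r\le r_2$ the metric is of Kasner type, with the final parameters $a,b,\beta,q$. The equation for $F$ gives
$$F(r_2)/r_2=c(\delta)\,r_1^{-1-\varepsilon},$$
with $c(\delta)>0$ independent of $r_1$. Define $r_*$ by
$$\Big(\frac{r_*}{r_2}\Big)^{b-1}=\frac{2r_2}{qF(r_2)} .$$
Because $b>1$, we have $r_*/r_2\to0$ as $r_1\to0$. For small $r_1$ we thus have $r_*<r_2/2$ and $qF(r_*)=2r_*$.

On $\{r_*<r\le r_2\}$, use (3.2) with
$$V=1-\big(1-\eta(2r/r_2)\big)(r_*/r)^q .$$
On $\{r_2/2\le r\le r_2\}$, this changes $r^2Ric$ by $O((r_*/r_2)^q)$. On $\{r\le r_2/2\}$, Proposition 3.1 and Lemma 3.3(ii) show that $r^2Ric$ is within $O(r_1^2)$ of a fixed compact subset of $\mathcal C$. The metric closes up smoothly at $r=r_*$. For small $r_1$ it therefore satisfies $\mathcal C$ everywhere. ∎

## 5. Global analysis

**Lemma 5.1.** *Let $\hat M$ be obtained from $M$ by a surgery of dimension $p\ge2$. There is a manifold $M'$, obtained from $M$ by a surgery of dimension $0$, such that $\hat M$ results from $M'$ by replacing an embedded $S^1\times S^{p-1}\times D^{m+1}$ with $D^2\times S^{p-1}\times S^m$.*

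*Proof.* Let $M^\circ$ be $M$ with the interior of $S^p\times D^{m+1}$ removed. Then $\hat M=M^\circ\cup(D^{p+1}\times S^m)$.

Let $X=D^2\times S^{p-1}$ be a tubular neighborhood of an unknotted $S^{p-1}$ in the interior of $D^{p+1}$, and let $Y=D^{p+1}\setminus\operatorname{int}X$. The decomposition
$$S^{p+1}=(S^1\times D^p)\cup(D^2\times S^{p-1})$$
shows that $Y$ is $S^1\times D^p$ with an open ball removed. The boundary of that ball is $\partial D^{p+1}=S^p$. Hence $Y$ is obtained from a collar of $S^p$ by attaching one handle of index $1$.

Attach $Y\times D^{m+1}$ to $M\times[0,1]$ along $S^p\times D^{m+1}\subset M\times\{1\}$. The resulting cobordism has a single handle, of index $1$. Its outgoing boundary is
$$M'=M^\circ\cup(Y\times S^m)\cup(\partial X\times D^{m+1}).$$
Replacing $\partial X\times D^{m+1}$ with $X\times S^m$ gives $\hat M$. ∎

*Proof of Theorem 1.* By Lemma 2.2 and Theorem 2.1, surgeries of dimension $0$ and $1$ preserve $\mathcal C$. By the same lemma, it suffices to treat dimension exactly $p$, and we may assume $l\alpha>2$. The manifold $M'$ of Lemma 5.1 carries a metric satisfying $\mathcal C$. Now apply Proposition 4.2 to $M'$ with $Z=S^{p-1}$. ∎

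*Proof of Corollary 3.* The inequality $|E|<\frac3{m-4}R$ defines a Ricci condition. Take $\lambda=\alpha$ in (1.1), and recall that $1+\alpha=\nu^{-1/2}$ with $\nu=l/(n-2)$. For this vector,
$$\frac{|E|}{R}=\frac{\sqrt{2(n-2)/n}}{n(1-\sqrt\nu)-2}\le\frac{2\sqrt2}{m-4},$$
because $n(1-\sqrt\nu)\ge n(1-\nu)/2\ge m/2$. So Theorem 1 applies. ∎

The next result shows that no other choice of warping functions would improve Proposition 4.2.

**Proposition 5.2.** *Fix a smooth metric on $S^1\times T^l\times D^{m+1}$ of the form*
$$dr^2+F(r)^2d\theta^2+L(r)^2|dy|^2+f(r)^2g_{S^m}.$$
*Suppose that, for arbitrarily small $\delta$, its part $\{r\ge\delta\}$ extends smoothly over $\Sigma\times T^l\times S^m$, where $\Sigma$ is a disc. Suppose also that the extension satisfies $\mathcal C$ and has the form*
$$g_\Sigma+e^{2u}|dy|^2+e^{2v}g_{S^m},\qquad u,v\in C^\infty(\Sigma).$$
*Then (1.1) holds.*

*Proof.* Let $K$ be the Gauss curvature of $\Sigma$. The trace of $Ric$ on $T\Sigma$ and the Ricci eigenvalue along $T^l$ are, respectively,
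$$2K-l(\Delta u+|\nabla u|^2)-m(\Delta v+|\nabla v|^2),\qquad -\Delta u-l|\nabla u|^2-m\langle\nabla u,\nabla v\rangle .$$
Average the two eigenvalues tangent to $\Sigma$, and integrate over $\Sigma$. By convexity we obtain a vector $\langle-c,-c,e,\Lambda\rangle\in\mathcal C$.

On $\partial\Sigma$ we have $\partial_rv=\delta^{-1}+O(1)$. The derivative $\partial_ru$ and the geodesic curvature stay bounded, and the length tends to $2\pi F(0)$. Put $I=m\int_{\partial\Sigma}\partial_rv$, so that $I\to+\infty$ as $\delta\to0$. The Gauss–Bonnet formula and (2.1) give
$$2c=\int_\Sigma\big(l|\nabla u|^2+m|\nabla v|^2\big)+I+O(1),$$
$$2(\alpha c-e)=\frac m\alpha\int_\Sigma|\nabla u+\alpha\nabla v|^2+\alpha I+O(1).$$
Thus $c>0$ and $e\le\alpha c$ for small $\delta$.

If $\Lambda<e$, average the last $n-2$ entries, which decreases $e$. We may therefore assume $\Lambda\ge e$.

If $e\le0$, averaging and shifting give $(0^{[p+1]},1^{[m]})\in\mathcal C$, and (1.1) holds for large $\lambda$. If $e>0$, shift by $s=(\alpha c-e)/(1+\alpha)\in[0,c)$ and divide by $c-s$. This gives (1.1). ∎

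## 6. Analysis of the Gårding cones

A metric is $k$-admissible exactly when it satisfies
$$\mathcal C_k=\{w:\ w-\mu\mathbf 1\in\Gamma_k\},\qquad \mu=\frac{\sum w_i}{2(n-1)} .$$
We need two criteria for membership in $\Gamma_k$. The first is a known consequence of the barrier method of Batson, Marcus, Spielman and Srivastava [4, 20]. We include the short proof.

**Lemma 6.1.** *Let $1\le k<n$, $x\in\mathbb R^n$ and $T>0$. If $T+x_i>0$ for all $i$ and $\sum_i\frac{T}{T+x_i}\le n-k$, then $x\in\Gamma_k$.*

*Proof.* Let $Q$ be a real-rooted polynomial of degree at least two, with largest zero $z_+$. On $(z_+,\infty)$ the function $\psi=Q/Q'$ is concave, being a multiple of a harmonic mean, and $\psi(z)<z-z_+$.

Suppose $z>z_+$ and $\psi(z)\ge c>0$. Then $z-c>z_+$, and concavity gives $c\le\psi(z-c)+c\,\psi'(z-c)$. Since $Q''/Q'=(1-\psi')/\psi$, this says that $(Q'/Q'')(z-c)\ge c$.

Apply this $n-k$ times, starting from $Q(z)=\prod(z+x_i)$, $z=T$ and $c=T/(n-k)$. It follows that all zeros of $Q^{(n-k)}$ are negative. Its coefficients are therefore positive, and they are positive multiples of $1,\sigma_1(x),\dots,\sigma_k(x)$. ∎

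The second criterion treats the two negative directions exactly. This is what produces the coefficient $1$ in front of $\sqrt n$. The preservation of zero spacing used in the proof is a special case of results in [6].

**Lemma 6.2.** *Let $k\ge2$, $x\ge1$ and $0<\gamma<1$. If*
$$m\ \ge\ k-1+x\big(k+\sqrt{2k}\big)+\frac{4l+9}{\gamma},$$
*then $\big(-x,-x,(\gamma-1)^{[l]},1^{[m]}\big)\in\Gamma_k$.*

*Proof.* Clearly $\sigma_1>0$. The hypothesis persists when $k$ decreases, so it suffices to prove $\sigma_k>0$.

For a finite list $\zeta$ of numbers, let
$$Q_\zeta(z)=\sum_j\sigma_j(\zeta)\binom z{k-j}.$$
This polynomial has degree $k$ and positive leading coefficient, and $Q_\zeta(m)=\sigma_k(\zeta,1^{[m]})$. Appending an entry $-y$ to $\zeta$ replaces $Q=Q_\zeta$ by
$$\tilde Q=Q\cdot(1-y\rho),\qquad\text{where}\quad\rho(z)=\frac{Q(z+1)}{Q(z)}-1 .$$

*Step 1: spacing of the zeros.* Suppose $Q$ has real zeros $z_1<\dots<z_k$ with gaps at least $1$. Then
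$$\rho=\sum_i\frac{c_i}{z-z_i},\qquad c_i=\frac{Q(z_i+1)}{Q'(z_i)}\ge0 .$$
So $\rho$ is positive, decreasing and convex on $(z_k,\infty)$.

For $y>0$, the zeros of $\tilde Q$ are again real with gaps at least $1$. By continuity, it suffices to check this when the gaps of $Q$ exceed $1$. In that case $\rho$ decreases from $+\infty$ to $-1$ on each interval $(z_i,z_{i+1}-1)$, and from $+\infty$ to $0$ on $(z_k,\infty)$. Each of these $k$ intervals contains a zero of $\tilde Q$, which proves the claim.

Starting from $\binom zk$, we conclude that $Q_\zeta$ has this spacing whenever all entries of $\zeta$ are negative.

*Step 2: the first two entries.* Call $z$ *good* for $Q$ if $z$ exceeds all zeros of $Q$ and $\rho(z)\le1+\gamma/2$. For $\zeta=(-x,-x)$ and $v=z-k+2$, we compute
$$Q_\zeta(z)=\binom z{k-2}\frac{(v-v_-)(v-v_+)}{k(k-1)},\qquad v_\pm=xk+\tfrac12\pm\sqrt{x(x+1)k+\tfrac14}.$$
Here $v_+\le1+x(k+\sqrt{2k})$. At the point $z_0=k-1+x(k+\sqrt{2k})+9/\gamma$ we thus have $v-v_\pm\ge9/\gamma$, and
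$$1+\rho(z_0)\le\frac{z_0+1}{z_0-k+3}\Big(1+\frac\gamma9\Big)^2\le2\Big(1+\frac\gamma9\Big)^2\le2+\frac\gamma2 .$$
Hence $z_0$ is good.

*Step 3: the remaining entries.* Let $y=1-\gamma$, and let $z$ be good for $Q$. We claim that $u=z+4/\gamma$ is good for $\tilde Q$.

On $[z,\infty)$ we have $1-y\rho\ge\gamma/2$ and $y(1+\rho)\le2$. So $\tilde Q$ has no zeros there, and its ratio function $\tilde\rho$ satisfies
$$\tilde\rho(u)=\rho(u)+\frac{y(1+\rho(u))}{1-y\rho(u)}\big(\rho(u)-\rho(u+1)\big)\le\rho(u)+\frac4\gamma\big(\rho(u)-\rho(u+1)\big).$$
By convexity, the right-hand side is at most $\rho(z)$. This proves the claim.

After $l$ steps, $z_0+4l/\gamma$ is good for $Q_\zeta$ with $\zeta=(-x,-x,(\gamma-1)^{[l]})$. Since $m\ge z_0+4l/\gamma$, we get $Q_\zeta(m)>0$. ∎

**Proposition 6.3.** *Under each of the assumptions (a), (b), (c) of Theorem 2, the cone $\mathcal C_k$ satisfies (1.1).*

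*Proof.* Write $w=\langle-1,-1,\alpha,\lambda\rangle$, so that $2(n-1)\mu=m\lambda+l\alpha-2$.

*Case (a).* Put $\omega=n^{1/4}p^{3/4}$. The assumption forces $p/n<1/16$. Therefore
$$\gamma:=2(p/n)^{1/4}<1,\qquad \alpha\ge\sqrt{n/p}-1\ge\tfrac34\sqrt{n/p},\qquad k+\sqrt{2k}\le\tfrac34n .$$
Choose $\lambda$ so that $\mu=\alpha/\gamma$. Since $n-1=m+l+1$ and $\alpha\le\mu$, we have $\lambda\ge2\mu\ge\alpha$. Moreover
$$\mu^{-1}(w-\mu\mathbf 1)=\langle-x,\ -x,\ \gamma-1,\ \lambda/\mu-1\rangle,\qquad x=1+\gamma/\alpha .$$
The last entry is at least $1$, and increasing entries preserves $\Gamma_k$. By Lemma 6.2, it suffices to check that
$$n-2k\ \ge\ \sqrt{2k}+p+\frac\gamma\alpha\big(k+\sqrt{2k}\big)+\frac{4p+5}\gamma .$$
The four terms on the right are at most $\sqrt n$, $\omega/2$, $2\omega$ and $13\omega/4$. So the inequality follows from (a).

*Case (b).* Choose $\lambda$ by $(1+\lambda)^2=(1+\sqrt\nu)\,\nu^{-3/2}$. This is at least $\nu^{-1}=(1+\alpha)^2$, so $\lambda\ge\alpha$. Set
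$$A_1=1+\frac{\nu\alpha+(1-\nu)\lambda}2,\qquad A_2=\frac l{1+\alpha}+\frac m{1+\lambda}.$$
Then $1+\mu\le A_1$, and a direct computation gives
$$A_1A_2=\frac{n-2}2\Big(1-\nu+\sqrt{\nu^2+\nu^{3/2}}\Big)^2 .$$
Take $t=\sqrt{2A_1/A_2}$ and $T=1+t+\mu$. We find
$$\sum_i\frac T{T+w_i-\mu}\le(A_1+t)\Big(A_2+\frac2t\Big)=\big(\sqrt{A_1A_2}+\sqrt2\big)^2\le n-k .$$
Lemma 6.1 now applies.

*Case (c).* Fix $m$ and $\lambda>0$, and let $n\to\infty$. By (2.1), $\alpha\to0$ and $l\alpha\to m/2$. Also $2n\mu\to m\lambda+m/2-2$. For $s>1$ and $T=s+\mu$,
$$n-\sum_i\frac T{T+w_i-\mu}=\sum_i\frac{w_i-\mu}{s+w_i}\ \longrightarrow\ \frac m{4s}+\frac1s-\frac2{s-1}+m\Big(\frac\lambda{s+\lambda}-\frac\lambda{2s}\Big).$$
For $s=1+\sqrt{8/m}$ and $\lambda=(\sqrt2-1)s$, the limit is strictly larger than $(\frac74-\sqrt2)m-\sqrt{2m}$. So Lemma 6.1 applies for large $n$.

Finally let $(k,m)=(3,9)$, and take $\lambda=2$. The first three power sums of $w-\mu\mathbf 1$ tend to $41/4$, $38$ and $70$. By Newton's identities,
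$$2\sigma_2\to(41/4)^2-38>0,\qquad 6\sigma_3\to(41/4)^3-3\cdot\tfrac{41}4\cdot38+140>48 .$$
Hence $w\in\mathcal C_3$ for large $n$. ∎

For comparison, the cylinder with $Ric=(0^{[n-m]},1^{[m]})$ has limiting power sums $m/2$, $m$, $m$. So $6\sigma_3\to\frac m8(m^2-12m+16)$, which is negative for $2\le m\le10$. This is the last line of the table.

## 7. Nonlinear analysis

It remains to pass from admissibility to constant curvature. We use the following case of [19, Theorem 1.2].

**Theorem 7.1 (Li–Nguyen).** *Let $(M,g)$ be a closed $k$-admissible manifold of dimension $n\ge6$ whose Weyl tensor vanishes nowhere. Then $g$ is conformal to a smooth $k$-admissible metric of constant $\sigma_k$-curvature.*

Let $\hat M$ be obtained by surgeries as in Theorem 2. Each of (a), (b), (c) forces $n\ge6$. By Proposition 6.3 and Theorem 1, $\hat M$ carries a $k$-admissible metric.

The map which sends the $2$-jet of a metric at a point to its Weyl tensor is a submersion, and the Weyl bundle has rank larger than $n$. By Thom's transversality theorem, an arbitrarily $C^2$-small perturbation of the metric has nowhere vanishing Weyl tensor. Such a perturbation is still $k$-admissible. Theorem 7.1 and a rescaling of each component give a $k$-admissible metric with $\sigma_k=2^{-k}\binom nk$.

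Finally, if $B$ is closed of dimension $p+1$, then $B\times D^{m+1}$ has a handle decomposition with indices at most $p+1$. Its boundary $B\times S^m$ is therefore obtained from a disjoint union of round spheres by surgeries of dimension at most $p$. Theorem 2 is proved. ∎
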